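# Regular solitons of the multi-component CKP hierarchy and oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all real regular solitons with real spectral parameters of the multi-component CKP hierarchy, which contains both types of CKP equation with self-consistent sources. Their data form the closure of the positive semidefinite cone in a Lagrangian Grassmannian. They obey a bound independent of the sources, and are built from three kinds of line solitons arranged in a signed web. On the cone we describe the solutions that have a given web. Without sources, the asymptotic webs are listed by explicit diagrams, and each is carried by a cell. With one pair of sources, every realizable oriented matroid occurs, and the solutions with a given web can have the homotopy type of any finite simplicial complex. The same universality holds for source-free line solitons with widely separated initial phases.

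## 1. Introduction

Soliton equations with self-consistent sources go back to Mel'nikov [1]. Liu, Zeng and Lin [2] organized them into an extension of the KP hierarchy, and Wu, Liu and Zeng [3] did the same for the CKP hierarchy [4]. The main theorem of [3] gives the equations and their Lax pairs, and the problem of solving them is left open there. Soliton formulas have since been found by Darboux transformations [5], and general dressing methods for equations with sources are available [6,7].

Such formulas do not say which solutions are regular, or which wave patterns occur. For KP-II these questions are answered by the totally nonnegative Grassmannian and its cells [8–10]. Regularity for BKP was recently studied in [11]. For KP-I, Lester, Gelash, Zakharov and Zakharov [12] described polygonal patterns in Gram-type solutions and left their classification open. We know of no classification for CKP, with or without sources.

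We recall the equations. Let
$$L=\partial+u\partial^{-1}+u_2\partial^{-2}+\cdots,\qquad L^*=-L,\qquad B_m=L^m_+ .$$
Fix distinct odd integers $n,k\ge3$, write $t=t_n$ and $\tau=\tau_k$, and put
$$S=\sum_{l=1}^N(q_l\partial^{-1}r_l+r_l\partial^{-1}q_l).\tag{1.1}$$
The multi-component CKP (mcCKP) hierarchy of [3] consists of the systems
$$B_{n,\tau}-(B_k+S)_t+[B_n,B_k+S]=0,\qquad q_{l,t}=B_n(q_l),\qquad r_{l,t}=B_n(r_l).\tag{1.2}$$
The cases $(n,k)=(3,5)$ and $(5,3)$ are the first and second types of CKP equation with self-consistent sources. For $N=0$ both become the CKP equation.

In this paper we develop the soliton theory of (1.2) for all $(n,k)$. Total positivity is replaced by positive semidefiniteness, and the patterns are governed by arbitrary real vector configurations. Our main results are Theorems 3 and 4. They show that one pair of sources turns an explicit classification by cells into one as complicated as that of all realizable oriented matroids.

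Section 2 determines the regular solitons and their local structure. Section 3 classifies the webs without sources and proves universality. Section 4 states what remains open.

## 2. Regular solitons of the mcCKP hierarchy

Fix $0<p_1<\dots<p_M$ and put
$$\xi(z)=xz+tz^n+\tau z^k,\qquad E_i=e^{\xi(p_i)},\qquad K_{ij}=\frac1{p_i+p_j},\qquad G_{ij}=K_{ij}E_iE_j .$$
With $E$ a column, $G=\int_{-\infty}^xEE^Tdx$, so $G$ and $K$ are positive definite.

Solutions of CKP correspond to Lagrangian subspaces [13]. We therefore take smooth real $M\times M$ matrices $X(\tau),Y(\tau)$ with
$$\operatorname{rank}(X,Y)=M,\qquad XY^T=YX^T.\tag{2.1}$$
Up to left multiplication, they describe a curve in the real Lagrangian Grassmannian. Define
$$\Gamma=Y^T+GX^T,\quad f=\det\Gamma,\quad \chi=\Gamma^{-1}E,\quad W=1-\chi^TX\partial^{-1}E,\quad Q=Y_\tau X^T-X_\tau Y^T.$$
Differentiating (2.1) shows that $Q$ is symmetric.

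The next lemma is a Gram form of the known dressing with $\tau$-dependent constants [5–7]. We include a proof by the standard Baker–Akhiezer uniqueness argument (see [14]).

**Lemma 1.** *Suppose $Q=\sum_{l=1}^N(\mathbf a_l\mathbf b_l^T+\mathbf b_l\mathbf a_l^T)$ for smooth real vectors $\mathbf a_l(\tau),\mathbf b_l(\tau)$; this is always possible with $N=M$. Then, where $f\neq0$,*
$$L=W\partial W^{-1},\qquad q_l=\mathbf a_l^T\chi,\qquad r_l=\mathbf b_l^T\chi$$
*solve (1.2), and $u=(\log f)_{xx}$.*

**Proof.** The matrix $X\Gamma$ is symmetric, so $\chi^TX=E^TX^T\Gamma^{-1}$. Since $\Gamma_x=EE^TX^T$, we get $\partial\circ\Gamma^{-1}\partial^{-1}E=\chi W$, that is,
$$\partial^{-1}\chi W=\Gamma^{-1}\partial^{-1}E.\tag{2.2}$$
Hence $W^*W=W+E^TX^T\partial^{-1}\chi W=1$, and $L^*=-L$. The coefficient of $\partial^{-1}$ in $W$ is $-\chi^TXE=-(\log f)_x$, which gives the formula for $u$.

Put $g_j=E_je^{\xi(z)}/(z+p_j)$ and $w=We^{\xi}=e^\xi-\chi^TXg$. For a function $v(z)$ with at most simple poles at the points $-p_j$, set
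$$\ell(v)=X\big(v(p_j)\big)_j+Y\big(\operatorname{Res}_{z=-p_j}v\big)_j .$$
Then $\ell(c^Tg)=\Gamma^Tc$, so $\ell$ is injective on functions of the form $c^Tg$. The values of $w$ at the $p_j$ form the vector $Y^T\chi$, and its residues form $-X^T\chi$. Thus $\ell(w)=0$.

The function $e^{-\xi}(w_t-B_nw)$ is rational, has at most simple poles at the $-p_j$, and vanishes at infinity. So $w_t-B_nw$ has the form $c^Tg$. It is annihilated by $\ell$, and therefore vanishes. Taking values and residues, and using the rank condition, gives $\chi_t=B_n\chi$.

By (2.2), $Sw=\chi^TQ\Gamma^{-1}g$, so $\ell(Sw)=Q\chi$. Differentiating $\ell(w)=0$ in $\tau$ gives $\ell(w_\tau)=Q\chi$. The same uniqueness argument now yields $w_\tau=(B_k+S)w$. The compatibility of the two linear equations is (1.2). ∎

By a *soliton* we mean a solution given by Lemma 1. It is *regular* if $u$ has no real pole.

**Theorem 1.** *For any fixed $(t,\tau)$, the function $u$ has no pole on the real $x$-axis if and only if $XY^T$ is positive semidefinite.*

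**Proof.** Let $\nu=\operatorname{rank}X$. Left multiplication of $(X,Y)$ by an invertible matrix multiplies $f$ by a constant and replaces $XY^T$ by a congruent matrix. So we may assume
$$X=\begin{pmatrix}V\\0\end{pmatrix},\qquad Y=\begin{pmatrix}Y_1\\Y_2\end{pmatrix},$$
where $V$ is $\nu\times M$ of rank $\nu$. By (2.1), the rows of $Y_2$ form a basis of $\ker V$, the matrix $C=VY_1^T$ is symmetric, and $XY^T=\operatorname{diag}(C,0)$. The product $(Y+XG)(V^T,Y_2^T)$ is block triangular. Hence $f$ is a nonzero constant times
$$F=\det(C+VGV^T).\tag{2.3}$$
The functions $E_i$ are linearly independent on every interval, so $G$ increases strictly with $x$ as a quadratic form. It tends to $0$ as $x\to-\infty$, and its least eigenvalue tends to infinity as $x\to+\infty$.

The ordered eigenvalues of $C+VGV^T$ therefore increase strictly from those of $C$ to $+\infty$. One of them passes through zero exactly when $C$ has a negative eigenvalue. Each zero of $F$ is a double pole of $u$. ∎

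If $Y$ is invertible, we may normalize to $Y=1$, $X=A$, and the condition becomes $A\ge0$. All other regular data are limits of these, since $Y+\epsilon X$ is invertible for $\epsilon>0$.

The sources allow the phases to move freely. For constant $X,Y$ and a diagonal matrix $\varphi(\tau)$, the data $(Xe^{\varphi},Ye^{-\varphi})$ give (2.3) with $E_i$ replaced by $e^{\theta_i}$, where
$$\theta_i=\xi(p_i)+\varphi_i(\tau).\tag{2.4}$$
If $X_i,Y_i$ denote the columns of $X,Y$, the matrix $Q$ for these data is
$$Q=-\sum_i\varphi_i'\,(Y_iX_i^T+X_iY_i^T).\tag{2.5}$$
Regularity is unchanged. Factoring $X$ through $\mathbb R^\nu$ shows that $N=\nu$ suffices for any $\varphi$.

From now on the data are regular, and we regard $F$ and $u=(\sum p_i\partial_{\theta_i})^2\log F$ as functions of $\theta\in\mathbb R^M$. Let $v_1,\dots,v_M$ be the columns of $V$, and write $C=\sum_bw_bw_b^T$. For index sets with $|I|+|B|=\nu$, let $\Delta(I,B)=\det(v_I,w_B)$, with indices in increasing order. The Cauchy–Binet formula gives
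$$F=\sum_{|I|=|J|}\mu_{IJ}K_{IJ}\,e^{\theta_I+\theta_J},\qquad \mu_{IJ}=\sum_B\Delta(I,B)\Delta(J,B).\tag{2.6}$$
Here $\theta_I=\sum_{i\in I}\theta_i$, and $K_{IJ}$ is a minor of $K$.

Call $I$ *feasible* if $\mu_{II}>0$. A feasible set that maximizes $\theta_I$ is *dominant* at $\theta$. By *the hyperplanes* we mean those given by $\theta_i=0$ and $\theta_i=\theta_j$.

**Theorem 2.** *(i) Let $\omega\ge0$ be the difference between the two largest of the numbers $\theta_I+\frac12\log\mu_{II}$, with $I$ feasible. Then $|u|\le c\,e^{-\omega}$, where $c$ depends only on $p_1,\dots,p_M$. In particular, all regular solitons satisfy $|u|\le c$, whatever the sources.*

*(ii) Let $\theta$ lie on at most one hyperplane. As $T\to+\infty$, the function $u(T\theta+\vartheta)$ converges exponentially fast, locally uniformly in $\vartheta$. There are three cases, in which $\eta_0$ denotes a constant.*

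- *There is one dominant set, and the limit is $0$.*
- *The dominant sets are $J$ and $J\cup i$, and the limit is*
$$u_{[i]}=p_i^2\operatorname{sech}^2(\vartheta_i+\eta_0).$$
- *The dominant sets are $J\cup i$ and $J\cup j$ with $i<j$, and the limit is*
$$u^{\varepsilon}_{[i,j]}=(p_i-p_j)^2\,\frac{1+\varepsilon\kappa\cosh\eta}{(\cosh\eta+\varepsilon\kappa)^2},\qquad \kappa=\frac{2\sqrt{p_ip_j}}{p_i+p_j},$$
*where $\eta=\vartheta_i-\vartheta_j+\eta_0$ and $\varepsilon=\operatorname{sgn}\mu_{J\cup i,J\cup j}=\pm1$.*

**Proof.** (i) Put $\tilde\mu_{IJ}=\mu_{IJ}e^{\theta_I+\theta_J}$. For each cardinality, $(\tilde\mu_{IJ})$ is positive semidefinite and $(K_{IJ})$ is positive definite. Therefore
$$F\ge c_1\sum_I\tilde\mu_{II},\qquad |\tilde\mu_{IJ}|\le(\tilde\mu_{II}\tilde\mu_{JJ})^{1/2},$$
where $c_1>0$ depends only on the $p_i$.

Let $I_0$ give the largest diagonal entry, and write $F=\tilde\mu_{I_0I_0}K_{I_0I_0}(1+Z)$. Then $1+Z$ is bounded below by a positive constant, while $Z,Z_x,Z_{xx}$ are $O(e^{-\omega})$. All these constants depend only on the $p_i$. Since $u=(\log(1+Z))_{xx}$, the bound follows.

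(ii) Give $v_i$ the weight $\theta_i$ and each $w_b$ the weight $0$. The dominant sets are the $v$-parts of the bases of maximal weight. By the greedy algorithm [15], these bases are obtained by choosing, among the vectors of each weight, a basis modulo the span $H$ of all heavier vectors.

An index $i$ whose weight is not tied is thus chosen exactly when $v_i\notin H$. A tie $\theta_i=0$ allows at most the two sets $J$ and $J\cup i$. A tie $\theta_i=\theta_j$ gives two dominant sets exactly when
$$v_i\equiv\lambda v_j\not\equiv0\pmod H.\tag{2.7}$$

Divide (2.6) by $e^{2T\max\theta_I}$, the maximum being over feasible sets. Every term whose two index sets are not both dominant decays exponentially, together with its derivatives. In the first two cases only diagonal terms remain, and they give the stated limits.

In the third case, any basis indexed by $(J\cup i,B)$ or $(J\cup j,B)$ has maximal weight, so its heavier vectors span $H$. Hence, for every $B$,
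$$\Delta(J\cup i,B)=\lambda'\Delta(J\cup j,B),\qquad \lambda'=(-1)^{|J\cap(i,j)|}\lambda .$$
In particular,
$$\varepsilon=(-1)^{|J\cap(i,j)|}\operatorname{sgn}\lambda.\tag{2.8}$$
For $a,b\in\{i,j\}$, Cauchy's determinant formula gives
$$K_{J\cup a,J\cup b}=K_{JJ}\frac{\beta_a\beta_b}{p_a+p_b},\qquad \beta_a=\prod_{l\in J}\frac{|p_a-p_l|}{p_a+p_l}.$$
The remaining terms therefore sum to a positive multiple of
$$e^{2\vartheta_J}\left(\frac{\lambda'^2\beta_i^2}{2p_i}e^{2\vartheta_i}+\frac{2\lambda'\beta_i\beta_j}{p_i+p_j}e^{\vartheta_i+\vartheta_j}+\frac{\beta_j^2}{2p_j}e^{2\vartheta_j}\right).$$
This is a positive multiple of $e^{2\vartheta_J+\vartheta_i+\vartheta_j}(\cosh\eta+\varepsilon\kappa)$, which never vanishes because $\kappa<1$. Its second logarithmic derivative is $u^\varepsilon_{[i,j]}$. ∎

**Remark 1.** The profiles themselves are known CKP solitons (compare [14]). That a positive Gram determinant gives a regular solution is also familiar [12]. The sign $\varepsilon$ is visible in $u$: the wave $u^+_{[i,j]}$ is positive, while $u^-_{[i,j]}$ has negative tails.

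**Example 1 (Fusion in the $k$-constrained hierarchy).** Take $M=2$, $Y=1$ and $X=vv^T$, where $v=(1,\varepsilon)^T$. Let $\varphi_i=-p_i^k\tau$. Then $\theta_i=p_ix+p_i^nt$, $N=1$, and
$$F=1+\frac{e^{2\theta_1}}{2p_1}+\frac{2\varepsilon e^{\theta_1+\theta_2}}{p_1+p_2}+\frac{e^{2\theta_2}}{2p_2}.$$
The operator $W$ does not depend on $\tau$, so $L^k=B_k+S$. For $(n,k)=(5,3)$ this solves the second type of Kaup–Kupershmidt equation with self-consistent sources of [3]. For either sign, the solitons $u_{[1]}$ and $u^\varepsilon_{[1,2]}$ arrive from $t=-\infty$ and fuse into $u_{[2]}$.

## 3. Classification of the webs

In this section $Y=1$ and $X=A\ge0$ is constant. We write $A=V^TV$ and take $C=1$. Then $A$ is the Gram matrix of $v_1,\dots,v_M$, the numbers $\mu_{IJ}$ are its minors, and the feasible sets index the linearly independent subfamilies. Off the hyperplanes, the dominant set is
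$$\{\,i:\ \theta_i>0,\ \ v_i\notin\operatorname{span}(v_l:\theta_l>\theta_i)\,\}.\tag{3.1}$$

Different matrices give different solutions. Indeed, $u$ determines $\log F=\operatorname{tr}\log(1+AG)$, which decays as $x\to-\infty$. If $A\ne A'$, let $\sigma$ be the least value of $p_i+p_j$ with $A_{ij}\neq A'_{ij}$. The terms of order $e^{\sigma x}$ in the two expansions differ by
$$\sum_{p_i+p_j=\sigma}(A-A')_{ij}K_{ij}e^{\theta_i+\theta_j}.$$
This is nonzero, because distinct unordered pairs with the same sum have distinct exponents $p_i^n+p_j^n$.

The *signed web* of $A$ on a set $\Theta\subset\mathbb R^M$ records the dominant sets, and the sign $\varepsilon$ where it is defined, at every point of $\Theta$ lying on at most one hyperplane. A point with two dominant sets is a *wall point*. By Theorem 2, the signed web describes the large-scale picture of $u$.

For $s\in\mathbb R^M$, let
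$$\Theta_s=\{(\xi(p_i)+s_i)_i:\ (x,t,\tau)\in\mathbb R^3\}.$$
The web on $\Theta_0$ is the asymptotic web of the source-free solution. The web on $\Theta_s$ is the limiting picture, on the scale $T\to\infty$, of the source-free solution with initial phases $\varphi=Ts$.

**Lemma 2.** *(a) For $\theta\in\Theta_0$ and $c>0$, the set $\{i:\theta_i>c\}$ has the form $[a,b]\cup[d,M]$, where either part may be empty.*

*(b) Given $0<z_1<z_2<z_3$, one can choose $(x,t,\tau)$ so that $\xi(z)-1$ has exactly these positive zeros. For $z>0$ it is then positive exactly on $(z_1,z_2)\cup(z_3,\infty)$.*

*(c) Given $0<z_1<\dots<z_4$, one can choose $(x,t,\tau,c)$ so that $\xi(z)-z^{n+k}-c$ has exactly these positive zeros. For $z>0$ it is then positive exactly on $(z_1,z_2)\cup(z_3,z_4)$.*

*(d) On each $\Theta_s$, the hyperplanes define pairwise non-parallel planes in $(x,t,\tau)$-space.*

**Proof.** By Descartes' rule, a nonzero polynomial with $j$ terms has at most $j-1$ positive zeros, counted with multiplicity. Since $\xi(0)-c<0$, this proves (a).

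The rule also shows that the linear interpolation problems in (b) and (c) are nonsingular, that the prescribed zeros are simple, and that there are no others. The signs follow from the behaviour at $0$ in (b) and at infinity in (c).

Finally, the rule shows that no four points of the curve $(z,z^n,z^k)$, $z\ge0$, are coplanar. Its chords are therefore pairwise non-parallel. The normals of the planes in (d) are such chords. ∎

By (d), the direction of a wall identifies its indices. The dominant set is empty for $x\ll0$, and its change across each wall is then known. So the whole signed web on $\Theta_s$ can be read from the picture of $u$.

### 3.1 Webs without sources

An *arc* is an interval of integers $[\beta,\delta]\subset[1,M]$ with $\beta\le\delta$. Start with the empty set of arcs $R_{M+1}$. A *signed diagram* is a sequence of choices, made for $a=M,M-1,\dots,1$, each of one of the following two kinds.

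**(F)** Put $R_a=R_{a+1}\cup\{[a,a]\}$ and $D_a=|R_{a+1}|+1$.

**(Z)** Choose a possibly empty set $Z\subset R_{a+1}$ in which no arc contains another, and choose a sign for each of its arcs. List these arcs from left to right as $[\beta_1,\delta_1],\dots,[\beta_h,\delta_h]$. Obtain $R_a$ by replacing them with
$$[a,\delta_1],\ [\beta_1,\delta_2],\ \dots,\ [\beta_{h-1},\delta_h].\tag{3.2}$$
Let $D_a$ be the number of arcs of $R_{a+1}$ that contain an arc of $Z$.

**Theorem 3.** *For every $(n,k)$ and all $0<p_1<\dots<p_M$, the signed webs on $\Theta_0$ of matrices $A\ge0$ are in bijection with the signed diagrams. The set of matrices with a given signed web is homeomorphic to $\mathbb R^D$, where $D=\sum_aD_a$.*

**Proof.** *Step 1: the unsigned web is equivalent to a list of ranks.* Consider the numbers
$$\dim\operatorname{span}\big(v_l:\ l\in[a,b]\cup[d,M]\big).\tag{3.3}$$
By (3.1) and Lemma 2(a), they determine the dominant set off the hyperplanes. On a single hyperplane, the dominant sets are those of its two sides.

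Conversely, by Lemma 2(b) and a small perturbation, each index set in (3.3) equals $\{i:\theta_i>1\}$ for some $\theta\in\Theta_0$ off the hyperplanes. Its rank is the number of its elements that belong to the dominant set at $\theta$.

*Step 2: the ranks are encoded by an unsigned diagram.* Suppose $v_{a+1},\dots,v_M$ are given, with span $U$. Put
$$U_b=\operatorname{span}(v_{a+1},\dots,v_b),\qquad U^d=\operatorname{span}(v_d,\dots,v_M),$$
for $a\le b\le M$ and $a<d\le M+1$. Any two flags have a common adapted basis. So $U$ has a basis $y_\gamma$, labelled by pairs $\gamma=[\beta,\delta]$ with distinct left ends and distinct right ends, such that
$$U_b=\operatorname{span}(y_\gamma:\beta\le b),\qquad U^d=\operatorname{span}(y_\gamma:\delta\ge d).$$
Since $U_b+U^{b+1}=U$ for all $b$, each label has $\beta\le\delta$. Call the set of labels $R_{a+1}$. Then
$$\dim(U_b+U^d)=|R_{a+1}|-\#\{\gamma\in R_{a+1}:\gamma\subset(b,d)\}.\tag{3.4}$$
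By inclusion–exclusion, these dimensions also determine $R_{a+1}$.

Now add $v_a$. If $v_a\notin U$, then (3.4) shows that the labels change by rule (F).

Otherwise write $v_a=\sum c_\gamma y_\gamma$, and let $Z$ be the set of inclusion-minimal arcs among those with $c_\gamma\ne0$. Then $v_a\notin U_b+U^d$ exactly when $(b,d)$ contains an arc of $Z$. Thus the new ranks determine $Z$ and are determined by it.

The arcs of $Z$ inside $(b,d)$ are consecutive in the left-to-right list. For $b\ge a$, the replacement (3.2) lowers their number by one if it was positive, and otherwise leaves it zero. It also preserves all right ends, which handles $b=a-1$. By (3.4), the new labels are therefore given by rule (Z).

*Step 3: each signed diagram gives a cell.* For fixed $Z$, the possible vectors $v_a$ lie in
$$U_Z=\operatorname{span}(y_\gamma:\gamma\text{ contains an arc of }Z),$$
which has dimension $D_a$. This space is the intersection of those $U_b+U^d$ for which $(b,d)$ contains no arc of $Z$. In particular it does not depend on the adapted basis.

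For $\gamma=[\beta,\delta]\in Z$, put $H_\gamma=U_{\beta-1}+U^{\delta+1}$. Modulo $H_\gamma$, the space $U_Z$ is spanned by $y_\gamma$, and $v_\beta$ is a nonzero multiple of $y_\gamma$. We may therefore define a linear functional $\lambda_\gamma$ on $U_Z$ by
$$v\equiv\lambda_\gamma(v)\,v_\beta\pmod{H_\gamma}.\tag{3.5}$$
It is a nonzero multiple of the coordinate $c_\gamma$, so these functionals are independent. The vectors with minimal set $Z$ are those on which they are all nonzero. We attach the sign of $\lambda_\gamma(v_a)$ to $\gamma$. Every $A$ now has a signed diagram.

Fix a signed diagram. Let $\mathcal C_a$ be the set of Gram matrices of $(v_a,\dots,v_M)$ that realize its choices at steps $M,\dots,a$, and let $\mathcal C_{M+1}$ be a point. We claim that
$$\mathcal C_a\cong\mathcal C_{a+1}\times\mathbb R^{D_a}.$$

The right ends of the arcs in $R_{a+1}$ index a basis of $U$ among the $v_l$. Gram–Schmidt therefore identifies $U$ with a fixed Euclidean space, continuously over $\mathcal C_{a+1}$.

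In case (F), an extension of the Gram matrix is given by the projection of $v_a$ to $U$ and its positive distance from $U$. This proves the claim in that case.

In case (Z), all the subspaces above have constant dimension and so vary continuously, as do the $\lambda_\gamma$. The common kernel of the $\lambda_\gamma$ in $U_Z$ is a vector bundle over $\mathcal C_{a+1}$. By induction the base is homeomorphic to a Euclidean space, so the bundle is trivial. Prescribing the signs then gives
$$\mathcal C_a\cong\mathcal C_{a+1}\times(0,\infty)^{|Z|}\times\mathbb R^{D_a-|Z|}.$$
Hence $\mathcal C_1\cong\mathbb R^D$. In particular, every signed diagram occurs.

*Step 4: the signs.* By Steps 1 and 2, all matrices in $\mathcal C_1$ have the same unsigned web. Each $\varepsilon$ is the sign of a minor of $A$ that does not vanish on $\mathcal C_1$. Since $\mathcal C_1$ is connected, the signed web is constant on it.

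Conversely, let $\gamma=[\beta,\delta]$ be chosen at step $a$. Apply Lemma 2(b) with $z_1=p_a$, $z_2=p_\beta$, and $z_3$ slightly larger than $p_\delta$. Then $\theta_a=\theta_\beta=1$, and the heavier vectors span $H_\gamma$. By Lemma 2(d), a small perturbation within this plane moves the point off all other hyperplanes.

By (3.5) and (2.7), this is a wall point with $\lambda=\lambda_\gamma(v_a)$. Formula (2.8) recovers the sign of $\gamma$ from the signed web. So different signed diagrams have different signed webs. ∎

**Remark 2.** These cells are close in spirit to Deodhar's decomposition [16], which Kodama and Williams [10] applied to KP solitons, mostly singular ones. Here every cell consists of regular solutions, for all choices of signs.

**Example 2.** The two rules give $2$, $6$ and $28$ signed webs for $M=1,2,3$. For $M=4$, the set $\{1,3\}$ does not occur in (3.3). If four vectors in a plane have no other parallel pair, the source-free web therefore does not record whether $v_1$ and $v_3$ are parallel.

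### 3.2 Universality

The *oriented matroid* $\mathcal M$ of a real $\nu\times m$ matrix of rank $\nu$ is the list of signs of its maximal minors, up to a common factor $\pm1$. Fix a basis $B_0$ of $\mathcal M$. The *realization space* $\mathcal R(\mathcal M)$ consists of the matrices with oriented matroid $\mathcal M$ that have the identity in the columns $B_0$.

We use the following form of Mnëv's universality theorem [17], [18, §8.6]: *every finite simplicial complex is homotopy equivalent to $\mathcal R(\mathcal M)$ for some oriented matroid $\mathcal M$ of rank $3$.* Deleting zero columns does not change the realization space, so we may assume there are none.

The oriented matroid of $A=V^TV$ means that of $V$. The matrices with oriented matroid $\mathcal M$ are uniquely of the form $V_0^TA_0V_0$, where $V_0\in\mathcal R(\mathcal M)$ and $A_0$ is positive definite. They form a space homeomorphic to
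$$\mathcal R(\mathcal M)\times\mathbb R^{\nu(\nu+1)/2}.\tag{3.6}$$

**Lemma 3.** *(a) The oriented matroid of $A$ determines its signed web on $\mathbb R^M$.*

*(b) Let $\Theta$ be $\mathbb R^M$ or some $\Theta_s$, and let $\Omega=\{\theta\in\Theta:\text{all }\theta_i>0\}$ be nonempty. Suppose $A=V^TV$ and $A'=V'^TV'$ have the same signed web on $\Omega$. Then they have the same rank. Moreover, up to a common factor $\pm1$, the maximal minors of $V$ and $V'$ have the same signs on all bases that are dominant at points of $\Omega$ off the hyperplanes.*

**Proof.** (a) The dominant sets depend only on linear independence. At a wall point satisfying (2.7), we have $H\subset\operatorname{span}v_J$. Complete $v_{J\cup j}$ to a basis among the $v_l$. Replacing $v_j$ by $v_i$ multiplies its determinant by $\lambda$. Hence the oriented matroid determines $\operatorname{sgn}\lambda$, and so $\varepsilon$.

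(b) In $\Omega$ the dominant sets are bases, so the ranks agree. At a wall point, $\varepsilon$ is the product of the signs of the two corresponding maximal minors. Since $\Omega$ is convex, any two of its points off the hyperplanes can be joined in $\Omega$ by a path crossing one hyperplane at a time; for $\Theta_s$ this uses Lemma 2(d). Multiplying the signs along the path proves the assertion. ∎

**Theorem 4.** *Fix $(n,k)$, and let $\mathcal M$ be a realizable oriented matroid of rank $\nu$ on $m$ elements. The parameters $0<p_1<\dots<p_M$ below are arbitrary.*

*(i) (One pair of sources.) Let $M=m$. There is a smooth $\varphi(\tau)$, independent of $A$, such that every $A\ge0$ gives a regular solution of (1.2) with $N=1$ whose limits as $\tau\to+\infty$ display the signed web of $A$ on all of $\mathbb R^M$. Two matrices have the same such web exactly when they have the same oriented matroid. The solutions with the web of $\mathcal M$ form the space (3.6).*

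*(ii) (Line solitons with separated phases.) Suppose $\nu=3$, $\mathcal M$ has no zero vectors, and $M=3\binom m3$. There are $s\in\mathbb R^M$ and a signed web on $\Theta_s$ such that the matrices $A\ge0$ with this web form a space homeomorphic to $\mathcal R(\mathcal M)\times\mathbb R^{M-m+6}$.*

*In both settings, the regular solitons with a prescribed signed web can therefore have the homotopy type of any finite simplicial complex.*

**Proof.** (i) Choose a sequence $\theta^{(0)},\theta^{(1)},\dots$ in which every point of $\mathbb Z^M$ occurs infinitely often. Prescribe
$$\varphi_i(j)=\theta_i^{(j)}-jp_i^k,\qquad j=0,1,2,\dots,$$
and keep $\varphi$ constant for $\tau\le0$. Between $j$ and $j+1$, change $\varphi_1,\dots,\varphi_M$ smoothly, one at a time, in $M$ disjoint closed subintervals of $(j,j+1)$.

Put $\mathbf a=-\sum_i\varphi_i'Y_i$. Choose a smooth vector $\mathbf b(\tau)$ equal to $X_i$ on each subinterval where $\varphi_i$ changes. By (2.5), $Q=\mathbf a\mathbf b^T+\mathbf b\mathbf a^T$. Lemma 1 and Theorem 1 give a regular solution with $N=1$.

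Every face of the hyperplane arrangement contains an integer point $\theta$. For integers $T\to\infty$, we can choose times $\tau_T\to\infty$ at which the phases (2.4) are $T\theta_i+p_ix+p_i^nt$. By Theorem 2, the limits of $u(x,t,\tau_T)$ show which faces of codimension one are walls, and with which signs. Starting from the empty set in the negative orthant, this determines the whole signed web.

Every basis is dominant somewhere in the positive orthant, and only bases are dominant there. By Lemma 3, the signed web and the oriented matroid determine each other. Now apply (3.6).

(ii) Write all three-element subsets of $\{1,\dots,m\}$ one after another. This defines a map $\pi:\{1,\dots,M\}\to\{1,\dots,m\}$, under which every triple is the image of a block of three consecutive indices. Choose a realization $y_1,\dots,y_m\in\mathbb R^3$ of $\mathcal M$, and let $A$ be the Gram matrix of the vectors $v_i=y_{\pi(i)}$.

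Take $s_i=s_0-p_i^{n+k}$. Lemma 2(c) provides two kinds of points in $\Theta_s$.

1. For each block, there is a point where its three weights exceed all others. To get it, let $(z_1,z_2)$ contain just the three parameters of the block, and let $(z_3,z_4)$ contain no parameter.
2. For each $i<j$, there is a point where $\theta_i=\theta_j$ exceeds all other weights. To get it, take $z_1=p_i$ and $z_3=p_j$, with $z_2$ and $z_4$ slightly larger than $z_1$ and $z_3$.

Choose $s_0$ so large that all weights are positive at these finitely many points; this does not change the order of the weights. By Lemma 2(d), we may perturb the points so that those of the first kind lie on no hyperplane, and those of the second kind on exactly one.

Suppose the Gram matrix $A'$ of vectors $v_i'$ has the same signed web on $\Theta_s$ as $A$. By Lemma 3(b), it has rank $3$.

If $\pi(i)=\pi(j)$, the corresponding point of the second kind is a wall point for $A$, with $H=0$ and $\lambda=1$. By (2.7) and (2.8), $v_i'$ is a positive multiple of $v_j'$. Therefore
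$$v_i'=c_i\,y'_{\pi(i)},\qquad c_i>0,\tag{3.7}$$
where we normalize $c_i=1$ at the first occurrence of each value of $\pi$.

At a point of the first kind, the block is dominant exactly when its vectors are independent. Hence $y'$ and $y$ have the same bases, and each of these bases is represented by a dominant block. By Lemma 3(b), $y'$ realizes $\mathcal M$.

Conversely, if $y'$ realizes $\mathcal M$, any configuration (3.7) has the same oriented matroid as $v$. By Lemma 3(a), it has the same signed web as $A$.

The matrices with this web are thus parametrized homeomorphically by the Gram matrix of $y'$ and the $M-m$ remaining numbers $c_i$. Formula (3.6) gives the stated space. The last assertion follows from Mnëv's theorem. ∎

**Remark 3.** For regular KP-II solitons, the asymptotic pattern determines a cell of the totally nonnegative Grassmannian [9]. Theorem 3 is the CKP counterpart, and Theorem 4(i) shows that one pair of sources destroys it. For instance, two regular solutions can then have the same signed web although no path of matrices $A\ge0$ with that web joins them.

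## 4. Conclusion

For every equation of the mcCKP hierarchy we have determined the regular solitons with real spectral parameters, bounded them independently of the sources, and found their local structure. On the positive semidefinite cone, the source-free asymptotic webs are classified by signed diagrams and carried by cells. One pair of sources, or widely separated initial phases, produces the realization spaces of arbitrary oriented matroids of rank three.

Three cases are not covered. Theorems 1 and 2 hold for all data, but the classification in Section 3 assumes that $Y$ is invertible. We have not treated complex spectral parameters, which are needed for the usual Kaup–Kupershmidt solitons. Finally, Theorem 4(i) uses the arbitrary functions of $\tau$ that the sources permit. We do not know whether the asymptotic webs remain universal when all phases are linear in $\tau$.
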